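\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ust}{u_{\mathrm{st}}}
\newcommand{\ucw}{u_{\mathrm{cw}}}
\newcommand{\lst}{\ell_{\mathrm{st}}}
\newcommand{\lcw}{\ell_{\mathrm{cw}}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\title{Finger moves, stabilizations and connected sums in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
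We show that two $2$-knots can become isotopic after one stabilization and yet be arbitrarily many finger moves apart, and that a $2$-link with stabilization number one can have arbitrarily large Casson-Whitney number. We then show that a sum of two $2$-knots with nonabelian groups can have Casson-Whitney number one. This answers a question of Joseph, Klug, Ruppik and Schwartz. The four-dimensional analogue of Scharlemann's theorem is therefore false, although we prove it for sums of spun knots. Finally, we construct a knotted surface $F$ such that a single finger move and Whitney move, or a single stabilization, unknots the sum of any number of copies of $F$. All results are in the smooth category.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

A knotted surface in $S^4$ can be simplified by attaching $1$-handles, or by a regular homotopy made of finger moves and Whitney moves. Counting the handles or the finger moves needed to unknot it gives the \emph{stabilization number} $\ust$ and the \emph{Casson-Whitney number} $\ucw$. Joseph, Klug, Ruppik and Schwartz \cite{JKRS} introduced the second invariant and studied two problems: how far apart the two counts can be, and how they behave under connected sum. This paper addresses both.

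For $2$-knots they proved that $\ust\le\ucw+1$, and they gave examples with $\ust=1$ and $\ucw=2$. To our knowledge no larger difference has been established, either for unknotting or for passing from one $2$-knot to another. Jab\l{}onowski \cite[Theorem F]{Jab} obtains a difference of two, conditional on an open statement about free products.

For $2$-links $L$ and $L'$, let $\lcw(L,L')$ be the least number of finger moves in a regular homotopy between them. Let $\lst(L,L')$ be the least $k$ such that they become isotopic after $k$ stabilizations each, where every handle has both feet on one component. For $2$-knots, $\lst$ is the $1$-handle distance of Miller and Powell \cite{MP}. Taking $L'$ to be the unlink defines $\ucw(L)$ and $\ust(L)$. In Section~\ref{sec:gap} we show that no function of $\lst$ bounds $\lcw$.

\begin{theorem}\label{thm:gap}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] There are ribbon $2$-knots $K,K'$ with $\lst(K,K')=1$ and $n\le\lcw(K,K')\le n+2$.
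\item[(b)] There is a ribbon $2$-link $L$ of $n+1$ components with $\ust(L)=1$ and $n\le\ucw(L)\le n+1$.
\end{enumerate}
\end{theorem}

The obstruction is the number of lifts of a Fox $3$-coloring to the symmetric group $\Sym_4$. One stabilization can change this number for all nonconstant colorings at once. A finger move cannot change it for any coloring that survives the move.

We turn to connected sums. Scharlemann proved that a sum of two nontrivial $1$-knots has unknotting number at least two \cite{Sch}. The analogue for $\ucw$ holds when both summands have nontrivial determinant \cite[Theorem 1.5]{JKRS}. Question 5 of \cite[Section 7]{JKRS} asks whether it holds whenever both summands have nonabelian group. Kanenobu's method \cite{Kan}, as extended in \cite[Theorem 6.2]{JKRS}, gives sums whose \emph{group} is abelianized by one finger move, but the smooth bound obtained there is $\ucw\le2$. In Section~\ref{sec:composite} we answer the question in the negative, and we realize every value between the maximum and the sum.

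\begin{theorem}\label{thm:composite}
There are infinitely many $2$-knots $K_1\cs K_2$ with $\ucw(K_1\cs K_2)=1$ such that both summands have nonabelian group. More generally, if $c_1,c_2\ge1$ and $\max\{c_1,c_2\}\le c\le c_1+c_2$, then there are $2$-knots $K_1,K_2$ with nonabelian groups such that
\[
\ucw(K_i)=\ust(K_i)=c_i
\quad\text{and}\quad
\ucw(K_1\cs K_2)=\ust(K_1\cs K_2)=c .
\]
\end{theorem}

For spun knots, on the other hand, the determinant hypothesis can be removed. We write $\tau^pk$ for the $p$-twist spin of a $1$-knot $k$.

\begin{theorem}\label{thm:spun}
If $k_1,k_2$ are nontrivial $1$-knots and $p_1,p_2$ are even, then $\ucw(\tau^{p_1}k_1\cs\tau^{p_2}k_2)\ge2$.
\end{theorem}

The classical unknotting number is not additive \cite{BH}, but one still expects it to grow along the multiples of a nontrivial knot. In either dimension, a nontrivial Alexander module forces such growth. In Section~\ref{sec:multiples} we show that for surfaces there need be no growth at all.

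\begin{theorem}\label{thm:multiples}
There is a connected, oriented ribbon surface $F\subset S^4$ with nonabelian group such that
\[
\ucw(\#^nF)=\ust(\#^nF)=1\qquad\text{for every } n\ge1 .
\]
\end{theorem}

Here $\ucw$ is measured to the unknotted surface of the same genus. The long sums with bounded unknotting numbers in \cite{Kan,JKRS,Jab} use pairwise different summands, with coprime twisting parameters.

These results have two limits. First, Question 4 of \cite[Section 7]{JKRS} asks for a single $2$-knot with $\ucw-\ust>1$. Theorem~\ref{thm:gap} settles the versions of this question for pairs of knots and for links, but not the question as stated. Second, the surface in Theorem~\ref{thm:multiples} has positive genus, and we do not know whether a sphere can have this property.

Throughout, surfaces are smooth, closed and oriented, and immersions are self-transverse. Meridians are positively oriented. We write $a^g=g^{-1}ag$ and $[a,b]=a^{-1}b^{-1}ab$.

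\section{Background}

\subsection{Guiding arcs}

Let $S\subset S^4$ be an immersed surface, and let $\pi S$ be the fundamental group of its complement. Choose a based meridian for each component. Suppose $a$ and $b$ are chosen meridians, possibly equal. An arc in the complement running from the component of $a$ to that of $b$ closes up to an element $g\in\pi S$. We say that the arc has \emph{type} $(a,g,b)$. Every type occurs. We use the following standard facts, for which see \cite{Boy,Cas} and \cite[Section 2]{JKRS}.

\begin{enumerate}
\item[(F1)] Up to isotopy, the result of a stabilization or a finger move along an arc of type $(a,g,b)$ depends only on the double coset $\langle a\rangle g\langle b\rangle$.
\item[(F2)] The stabilization adds the relation $a^g=b$ to $\pi S$. The finger move adds the relation $[a^g,b]=1$.
\item[(F3)] Two embedded surfaces are related by a regular homotopy with $k$ finger moves if and only if they become ambiently isotopic after $k$ finger moves on each.
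\end{enumerate}

A stabilization of type $(a,1,a)$ is called \emph{trivial}. Our upper bounds all come from changing the order of operations, as in Miyazaki's work \cite{Miy} and the proof of \cite[Theorem 1.4]{JKRS}.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $S'$ be obtained from $S$ by stabilizations and finger moves along disjoint arcs $\alpha_1,\dots,\alpha_r$, where $\alpha_1$ has type $(a,g,b)$. Suppose that $g'\in\pi S$ lies in $\langle a\rangle g\langle b\rangle$ modulo the relations added by $\alpha_2,\dots,\alpha_r$. Then replacing $\alpha_1$ by an arc of type $(a,g',b)$ does not change the isotopy class of $S'$.
\end{lemma}

\begin{proof}
The operations have disjoint supports, so the one along $\alpha_1$ may be done last. Apply (F1) to the surface produced by the others, whose group is given by (F2).
\end{proof}

\subsection{Ribbon extensions}

Let $x$ be a chosen meridian of $S$. We may assume that $x$ and the basepoint lie in a small $4$-ball meeting $S$ in a trivial disk. Place a split unknotted sphere $O$, with meridian $y$, in this ball. Then $\pi(S\sqcup O)=\pi S*\langle y\rangle$.

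\begin{definition}
For $v\in\pi S*\langle y\rangle$, let $S(v)$ be the stabilization of $S\sqcup O$ along an arc of type $(x,v,y)$. Its group is the quotient of $\pi S*\langle y\rangle$ by the relation $x^v=y$.
\end{definition}

We need three special cases.
\begin{enumerate}
\item[(R1)] If $v\in\pi S$, the interior of the arc can be chosen to miss a $3$-ball bounded by $O$. Hence $S(v)$ is isotopic to $S$.
\item[(R2)] If $v=1$, this isotopy takes an arc of type $(x,g,y)$ to one of type $(x,\bar g,x)$. Here $\bar g$ is obtained from $g$ by setting $y=x$.
\item[(R3)] If $v$ is a word in $x$ and $y$, the arc can be chosen inside the small ball. Hence $S(v)=S\cs U(v)$, where $U$ is the unknotted sphere.
\end{enumerate}

\subsection{The Alexander module}

Let $\Lambda=\ZZ[t^{\pm1}]$, and let $A(K)$ be the Alexander module of a $2$-knot $K$. It is additive under connected sum. Its minimal number of generators is a lower bound for both unknotting numbers \cite[Propositions 2.16 and 5.2]{JKRS}. Thus for each maximal ideal $\mathfrak m\subset\Lambda$,
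\begin{equation}\label{eq:nakanishi}
\dim_{\Lambda/\mathfrak m}A(K)/\mathfrak mA(K)\le\min\{\ust(K),\ucw(K)\}.
\end{equation}

\section{Separating stabilizations from finger moves}\label{sec:gap}

\subsection{Lifts of Fox colorings}

A \emph{coloring} of an immersed surface $S$ is a homomorphism $\chi\colon\pi S\to\Sym_3$ that sends every meridian to a transposition. It is \emph{constant} if its image has order two.

Identify $\Sym_3$ with the affine group of $\FF_3$. A coloring is then a crossed homomorphism $\pi S\to\FF_3$, for the action in which each meridian acts by $-1$. So the colorings form an $\FF_3$-vector space $\Col(S)$. The color of a meridian is a linear function on this space, and the constant colorings form a line.

Consider the surjection $\Sym_4\to\Sym_3$ whose kernel is the Klein four-group $V$. Exactly two transpositions of $\Sym_4$ lie over each transposition of $\Sym_3$. These two are disjoint, so they commute.

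\begin{definition}
For $\chi\in\Col(S)$, let $\lambda_S(\chi)$ be the number of homomorphisms $\pi S\to\Sym_4$ that lift $\chi$ and send every meridian to a transposition.
\end{definition}

Such lifts were studied for $1$-knots by Perko \cite{Per}. We use them because of the following property.

\begin{lemma}\label{lem:lifts}
Let $S'$ be obtained from $S$ by $k$ finger moves. Pullback identifies $\Col(S')$ with a subspace of $\Col(S)$ of codimension at most $k$, and it identifies the constant colorings of $S'$ with those of $S$. On this subspace, $\lambda_{S'}=\lambda_S$.
\end{lemma}

\begin{proof}
It suffices to treat one finger move, which adds a relation $[a,b]=1$ between meridians. A coloring $\chi$ of $S$ satisfies this relation exactly when $\chi(a)=\chi(b)$. This is one linear condition, and the constant colorings satisfy it. When it holds, every lift of $\chi$ sends $a$ and $b$ to equal or disjoint transpositions. So every lift satisfies the relation too.
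\end{proof}

\subsection{The examples}

Fix $m\ge1$. Let $L$ be either the $(m+1)$-component unlink or the connected sum of $m$ spun trefoils. In both cases $\pi L$ is generated by meridians $x=x_0,x_1,\dots,x_m$. For the unlink there are no relations. For the knot the relations are $xx_ix=x_ixx_i$, for $1\le i\le m$.

Any two transpositions of $\Sym_3$ satisfy the braid relation. So in both cases the colors $\chi_i$ of the $x_i$ give an isomorphism $\Col(L)\cong\FF_3^{m+1}$. Let $|\chi|$ be the number of indices $i\ge1$ with $\chi_i\ne\chi_0$. Two transpositions of $\Sym_4$ satisfy the braid relation unless they are disjoint. Choosing the lift of $x$ first, we find that
\begin{equation}\label{eq:lambda}
\lambda_L(\chi)=
\begin{cases}
2^{m+1}&\text{for the unlink,}\\
2^{|\chi|+1}&\text{for the knot.}
\end{cases}
\end{equation}

Let $E\subset\{0,1,2\}^m$ be the set of nonzero vectors whose first nonzero entry is $1$. It contains one vector from each line in $\FF_3^m$. Order $E$ in any way, and define
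\[
g_e=(xx_1)^{e_1}\cdots(xx_m)^{e_m},\qquad
v=\prod_{e\in E}g_e^{-1}(x^{-1}y)^3g_e,\qquad
L'=L(v).
\]
Then $L'$ is a ribbon $2$-link with as many components as $L$.

\begin{lemma}\label{lem:double}
Restriction to $\pi L$ is an isomorphism $\Col(L')\cong\Col(L)$ that preserves constant colorings. For every nonconstant $\chi$ we have $\lambda_{L'}(\chi)=2\lambda_L(\chi)$.
\end{lemma}

\begin{proof}
If $x$ and $y$ map to transpositions of $\Sym_3$, then $(x^{-1}y)^3$ maps to $1$, and so does $v$. The relation $x^v=y$ therefore says that $x$ and $y$ have the same color. This proves the first statement.

Now fix a nonconstant $\chi$ and a lift of it on $\pi L$. Let $\sigma$ be the image of $x$, and let $\sigma'$ be the transposition disjoint from $\sigma$. An extension to $\pi L'$ must send $y$ to $\sigma$ or to $\sigma'$. We show that both choices satisfy $x^v=y$.

If $y\mapsto\sigma$, then $v\mapsto1$ and the relation holds.

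Suppose that $y\mapsto\sigma'$. Then $(x^{-1}y)^3$ maps to $u=\sigma\sigma'\in V$. Conjugation by $u$ fixes $\sigma$ and $\sigma'$, while conjugation by either of the other two nontrivial elements of $V$ exchanges them. The element $\chi(g_e)$ is trivial or a $3$-cycle. In the first case the factor of $v$ indexed by $e$ maps to $u$. In the second case it maps to a different nontrivial element of $V$. So this factor exchanges $\sigma$ and $\sigma'$ exactly when $\chi(g_e)\ne1$, that is, when
\[
\sum_{i=1}^m e_i(\chi_i-\chi_0)\ne0 .
\]
A nonzero linear form on $\FF_3^m$ is nonzero on exactly $3^{m-1}$ lines. This number is odd, so the image of $v$ conjugates $\sigma$ to $\sigma'$, as required.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\lst(L,L')\le1$ and $\lcw(L,L')\le m+1$.
\end{lemma}

\begin{proof}
Stabilize $L'$ along an arc of type $(x,1,y)$, and perform this stabilization before the one that defines $L'$. By (R2) the result is the stabilization of $L$ of type $(x,\bar v,x)$. This proves the first inequality. Note that $\bar v=1$, so this stabilization of $L$ is trivial.

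For the second, perform $m+1$ finger moves on $L\sqcup O$ that make $y$ commute with $x_0,\dots,x_m$. Modulo these relations $v=v'y^j$, for some $v'\in\pi L$ and $j\in\ZZ$. By Lemma~\ref{lem:reroute}, these finger moves turn $L(v)$ and $L(v')$ into isotopic surfaces. Now apply (R1) and (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k=\lcw(L,L')$. By (F3) there is an immersed surface $\Sigma$ obtained from each of $L$ and $L'$ by $k$ finger moves. Let $W$ be the quotient of $\Col(\Sigma)$ by the constant colorings, and put $d=\dim W$. By Lemma~\ref{lem:lifts}, $d\ge m-k$.

A coloring $\omega$ of $\Sigma$ pulls back to colorings $\chi$ of $L$ and $\chi'$ of $L'$, both depending linearly on $\omega$. We regard $\chi'$ as a coloring of $L$, using Lemma~\ref{lem:double}. If $\omega$ is nonconstant, then Lemmas~\ref{lem:lifts} and~\ref{lem:double} give
\begin{equation}\label{eq:compare}
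\lambda_L(\chi)=\lambda_\Sigma(\omega)=2\lambda_L(\chi').
\end{equation}

Suppose that $L$ is the unlink. Then $\lambda_L$ is constant by \eqref{eq:lambda}, so \eqref{eq:compare} is impossible. Hence $d=0$ and $k\ge m$. Taking $m=n$ and using Lemma~\ref{lem:upper}, we see that $L'$ satisfies (b).

Suppose that $L$ is the knot and that $d\ge1$. Then \eqref{eq:compare} says that $|\chi|-|\chi'|=1$ at every nonzero element of $W$. The sum of $|\chi|-|\chi'|$ over $W$ is therefore $3^d-1$.

We now compute this sum coordinate by coordinate, as in the Plotkin bound for linear codes. Each of $\chi_i-\chi_0$ and $\chi_i'-\chi_0'$ is a linear form on $W$. Such a form is nonzero at either $0$ or $2\cdot3^{d-1}$ points. So $3^{d-1}$ divides $3^d-1$, which forces $d=1$.

Thus $d\le1$ for the knot, and $k\ge m-1$. Taking $m=n+1$ and using Lemma~\ref{lem:upper} proves (a).
\end{proof}

\section{Composite $2$-knots with Casson-Whitney number one}\label{sec:composite}

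\subsection{Absorbing ribbon summands}

For $p,q\ge1$, consider the ribbon $2$-knot
\[
R_{p,q}=U(y^qx^p),\qquad \pi R_{p,q}=\langle x,y\mid x^{y^qx^p}=y\rangle .
\]
To compute its Alexander module, linearize $a^b$ as $ta+(1-t)b$ and set $x=0$. The relation becomes $t^p(1-t^q)y=y$. Hence
\begin{equation}\label{eq:module}
A(R_{p,q})\cong\Lambda/(1-t^p+t^{p+q}).
\end{equation}
In particular $\pi R_{p,q}$ is nonabelian. The knot $R_{p,q}$ has fusion number one, so both of its unknotting numbers equal $1$, by \cite{Miy} and \cite[Theorem 1.4]{JKRS}.

Kanenobu \cite{Kan} used central powers of meridians to merge relations in a knot group. We use them to straighten a tube.

\begin{proposition}\label{prop:absorb}
Let $K$ be a $2$-knot with a meridian $x$ such that $x^p$ is central in $\pi K$, and let $\nu\in\{\ust,\ucw\}$. If $s\le\nu(K)$, then for all $q_1,\dots,q_s\ge1$,
\[
\nu(K\cs R_{p,q_1}\cs\cdots\cs R_{p,q_s})\le\nu(K).
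\]
\end{proposition}

\begin{proof}
By a \emph{move} we mean a stabilization if $\nu=\ust$ and a finger move if $\nu=\ucw$. Put $c=\nu(K)$. There are arcs of types $(x,w_i,x)$, for $1\le i\le c$, such that the moves along them turn $K$ into a surface $\Sigma$ that is also obtained from $U$ by $c$ moves.

Add split unknotted spheres $O_1,\dots,O_s$ with meridians $y_1,\dots,y_s$. By (R3), the connected sum in the statement is obtained from $K\sqcup O_1\sqcup\dots\sqcup O_s$ by stabilizing along arcs $\alpha_i$ of types
\[
(x,\;y_i^{q_i}x^p,\;y_i),\qquad 1\le i\le s .
\]
On this connected sum, perform moves along arcs $\beta_1,\dots,\beta_c$. Here $\beta_i$ has type $(x,w_i,y_i)$ for $i\le s$ and type $(x,w_i,x)$ for $i>s$. It suffices to show that the result is $\Sigma$.

Let $i\le s$. For either kind of move, the relation added by $\beta_i$ implies that $y_i$ commutes with $x^{w_i}$. Hence $y_i$ commutes with $(x^{w_i})^p=x^p$. Modulo this relation,
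\[
y_i^{q_i}x^p=x^py_i^{q_i}\in\langle x\rangle\langle y_i\rangle .
\]
By Lemma~\ref{lem:reroute} we may replace each $\alpha_i$ in turn by an arc of type $(x,1,y_i)$.

Now perform these $s$ stabilizations first. By (R2) they return the knot $K$, and every $\beta_i$ becomes an arc of type $(x,w_i,x)$. The moves along these arcs give $\Sigma$.
\end{proof}

The proposition applies to every $p$-twist spun knot, since the $p$th power of its meridian is central \cite{Zee}.

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Let $T$ be the $2$-twist spun trefoil, and let $Q$ be the spun trefoil. Both have $\ucw=1$ by \cite[Theorem 4.7]{JKRS} and $\ust=1$ by \cite{Sat}. Their Alexander modules are
\[
A(T)\cong\Lambda/(3,t+1),\qquad A(Q)\cong\Lambda/(t^2-t+1).
\]
By Proposition~\ref{prop:absorb}, $\ucw(T\cs R_{2,q})\le1$ for all $q\ge1$. These knots are nontrivial and pairwise distinct by \eqref{eq:module}. This proves the first statement.

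For the second, put $s=c_1+c_2-c$, so that $0\le s\le\min\{c_1,c_2\}$. Define
\[
K_1=\#^{c_1}T,\qquad K_2=(\#^{s}R_{2,2})\cs(\#^{c_2-s}Q).
\]
Consider the maximal ideals $\mathfrak m_3=(3,t+1)$ and $\mathfrak m_2=(2,t^2+t+1)$. The modules of $T$ and $Q$ are nonzero modulo $\mathfrak m_3$. The modules of $Q$ and $R_{2,2}$ are nonzero modulo $\mathfrak m_2$, the latter because $1-t^2+t^4\equiv(t^2+t+1)^2\pmod 2$.

Let $\nu\in\{\ust,\ucw\}$. Inequality \eqref{eq:nakanishi} gives $\nu(K_i)\ge c_i$, and subadditivity gives equality. With $\mathfrak m_3$, the same inequality gives $\nu(K_1\cs K_2)\ge c_1+c_2-s=c$.

Finally, $x^2$ is central in $\pi K_1$, because this group is an amalgam of copies of $\pi T$ over $\langle x\rangle$. By Proposition~\ref{prop:absorb}, $\nu(K_1\cs\#^sR_{2,2})\le c_1$. Adding the $c_2-s$ copies of $Q$ gives $\nu(K_1\cs K_2)\le c$.
\end{proof}

\subsection{Sums of spun knots}

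For a $1$-knot or $2$-knot $K$, let $B(K)$ be the index two subgroup of $\pi K/\langle\!\langle x^2\rangle\!\rangle$. This is the fundamental group of the double branched cover.

The next proof combines the reduction in \cite[Theorem 1.5]{JKRS} with the trace argument of \cite{BMS,FHR}. Boyer and Zhang \cite{BZ} use similar curves of representations to study Dehn filling.

\begin{proposition}\label{prop:psl}
Let $K_1,K_2$ be $2$-knots such that each $B(K_i)$ has a nontrivial homomorphism to $\PSL_2(\CC)$. Then no finger move relation abelianizes $\pi(K_1\cs K_2)$. Hence $\ucw(K_1\cs K_2)\ge2$.
\end{proposition}

\begin{proof}
We have $B(K_1\cs K_2)=B(K_1)*B(K_2)$. Modulo squares of meridians, a finger move relator $[x,x']$ equals $g^2$, where $g=xx'$ lies in this free product. Conjugation by $x$ inverts $g$, so the normal closure of $g^2$ in the free product is already normal in the whole group. It suffices to find a nontrivial quotient of the free product in which $g^2=1$.

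Let $A_i\ne1$ be an image of $B(K_i)$ in $\PSL_2(\CC)$, and consider $g$ in $A_1*A_2$. If it is conjugate into one factor, project to the other factor.

Otherwise $g$ is conjugate to $a_1b_1\cdots a_lb_l$, with $l\ge1$, $1\ne a_j\in A_1$ and $1\ne b_j\in A_2$. Conjugate each $A_i$ so that none of these letters fixes $\infty$, and lift the letters to $\SL_2(\CC)$. Their lower left entries are then nonzero. Put $M_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and
\[
f(z)=\operatorname{tr}\bigl(a_1M_zb_1M_z^{-1}\cdots a_lM_zb_lM_z^{-1}\bigr).
\]
Up to sign, the coefficient of $z^{2l}$ in this polynomial is the product of those entries. So $f$ has a root $z_0$. Include $A_1$ in $\PSL_2(\CC)$, and include $A_2$ after conjugating by $M_{z_0}$. The resulting representation is nontrivial. It sends $g$ to an element of trace zero, whose square is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spun}]
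The group of $\tau^pk$ is obtained from $\pi k$ by making $x^p$ central \cite{Zee}. So $B(\tau^pk)=B(k)$ when $p$ is even. Let $Y$ be the double branched cover of a nontrivial $1$-knot $k$. Then $Y\ne S^3$ by \cite{Wal}.

If $H_1(Y)\ne0$, then $B(k)$ maps onto a nontrivial cyclic subgroup of $\PSL_2(\CC)$. Otherwise we use Zentner's theorem \cite{Zen}: the group of any integer homology $3$-sphere other than $S^3$ has an irreducible representation in $\SL_2(\CC)$. In both cases the hypothesis of Proposition~\ref{prop:psl} holds.
\end{proof}

\begin{remark}
The knots $R_{2,q}$ fail this hypothesis. Modulo squares of meridians their relation becomes $x=y$, so $B(R_{2,q})=1$.
\end{remark}

\section{A surface whose multiples have unknotting number one}\label{sec:multiples}

The arguments of \cite{Kan} and \cite[Theorem 6.2]{JKRS} merge one relation from each summand, using a different power of the meridian for each. To use identical summands, we build one group in which infinitely many such powers are available.

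\subsection{The group}

We use the following form of the Adian-Rabin construction \cite[Lemma 3.6]{Mil}: if $H$ is finitely presented and $1\ne c\in H$, then $H$ embeds in a finitely presented group that is normally generated by $c$. The passage from a group to a surface follows Simon's Wirtinger approximations \cite{Sim}.

\begin{lemma}\label{lem:group}
There is a connected ribbon surface $F_0$ with nonabelian group, and there are meridians $x,w_0,w_1,w_2,\dots$ of $F_0$, such that for every $j\ge0$:
\begin{enumerate}
\item[(i)] $w_j$ commutes with $x^{2^{j+1}}$;
\item[(ii)] every quotient of $\pi F_0$ in which $x^{w_j}$ commutes with $x^{2^j}$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
The group
\[
H=\langle h,s,w,r\mid h^s=h^2,\ (h^2)^w=h^2,\ h^r=w\rangle
\]
is obtained from $\langle h\rangle$ by three successive HNN extensions, with stable letters $s,w,r$. Since $h\notin\langle h^2\rangle$, Britton's lemma shows that $c=[h,h^w]$ is nontrivial. Embed $H$ in a finitely presented group $P$ normally generated by $c$.

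Put $G=P\times\ZZ$ and $x=(h,1)$. The normal closure of $x$ contains $(c,0)$, and hence $P$. So it is all of $G$. Therefore $G$ has a finite presentation
\[
G=\langle x_1,\dots,x_N\mid \rho_1,\dots,\rho_M\rangle
\]
in which $x_1=x$ and each $x_i$ equals $x_1^{v_i}$ for some word $v_i$.

Start with the $N$-component unlink, with meridians $x_1,\dots,x_N$. Stabilize it so as to impose the relations
\[
x_1^{v_i}=x_i\quad(2\le i\le N),\qquad x_i^{\rho_l}=x_i\quad(1\le i\le N,\ 1\le l\le M).
\]
The result is a connected ribbon surface whose group surjects onto $G$. The kernel is central, and is generated by $\rho_1,\dots,\rho_M$.

Consider all elements $a^{-1}b$, where $a$ and $b$ are meridians with the same image in $G$. They lie in this finitely generated abelian kernel, so finitely many of them generate the rest. Kill these by further stabilizations, and call the result $F_0$. Then $\pi F_0\to G$ is a central extension that maps the set of meridians bijectively onto the conjugacy class of $x$. In particular $\pi F_0$ is nonabelian.

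Since $w$ is conjugate to $h$, there is a unique meridian $w_j$ over $(w^{s^j},1)$. We have $h^{s^j}=h^{2^j}$. Conjugating $[w,h^2]=1$ by $s^j$ shows that $w^{s^j}$ commutes with $h^{2^{j+1}}$. So $w_j$ and its conjugate by $x^{2^{j+1}}$ are meridians with the same image in $G$. They are therefore equal, which proves (i).

In a quotient as in (ii), the element $[x^{2^j},(x^{2^j})^{w_j}]$ is trivial. Its image in $G$ is $(c^{s^j},0)$, which normally generates $P$. The quotient is thus a central extension of a cyclic group, and so is abelian.
\end{proof}

The group of $\#^nF_0$ is the amalgam of $n$ copies of $\pi F_0$ over $\langle x\rangle$. Number the copies $0,\dots,n-1$, and from now on take $w_j$ in the $j$th copy. Put
\[
W_n=w_{n-1}\cdots w_1w_0 .
\]

\begin{lemma}\label{lem:cascade}
For every $n\ge1$, the quotient $\Gamma_n$ of $\pi(\#^nF_0)$ by the relation $[x^{W_n},x]=1$ is infinite cyclic.
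\end{lemma}

\begin{proof}
The abelianization of $\Gamma_n$ is $\ZZ$, so it suffices to show that $\Gamma_n$ is abelian. For $n=1$ this is Lemma~\ref{lem:group}(ii) with $j=0$.

Let $n\ge2$. Since $W_n=w_{n-1}W_{n-1}$, the relation says that $x^{w_{n-1}}$ commutes with $W_{n-1}xW_{n-1}^{-1}$. By Lemma~\ref{lem:group}(i), each of $w_0,\dots,w_{n-2}$ commutes with $x^{2^{n-1}}$. Hence in $\Gamma_n$ the element $x^{w_{n-1}}$ commutes with
\[
\bigl(W_{n-1}xW_{n-1}^{-1}\bigr)^{2^{n-1}}=x^{2^{n-1}} .
\]
By Lemma~\ref{lem:group}(ii), the image of the last copy of $\pi F_0$ is abelian. All of its meridians therefore equal $x$ in $\Gamma_n$, and in particular $w_{n-1}=x$.

So $\Gamma_n$ is generated by the first $n-1$ copies and satisfies $[x^{W_{n-1}},x]=1$. It is a quotient of $\Gamma_{n-1}$, and the lemma follows by induction.
\end{proof}

\subsection{From the group to the surface}

Let $g=\ust(F_0)$, which is finite \cite[Section 2.1]{JKRS}. Write $U_e$ for the unknotted surface of genus $e$. Fix one kind of move, either stabilization or finger move, and write $S_\beta$ for the result of that move on $S$ along an arc $\beta$.

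The next lemma adapts \cite[Lemma 6.5]{JKRS}, where one set of trivial handles is reused for each summand.

\begin{lemma}\label{lem:reuse}
Let $S=(\#^nF_0)\cs U_e$, where $n,e\ge0$, and suppose that $\pi S_\beta\cong\ZZ$. Then $S_\beta\cs U_g$ is isotopic to the result of one move on an unknotted surface.
\end{lemma}

\begin{proof}
We induct on $n$. The case $n=0$ is immediate.

The surface $S_\beta\cs U_g$ is obtained from $S_\beta$ by $g$ trivial stabilizations. The group $\pi S_\beta$ is generated by a meridian, so Lemma~\ref{lem:reroute} lets us replace these by any $g$ stabilizations. Choose ones that unknot the last copy of $F_0$, and perform them before the move along $\beta$. They turn $S$ into a surface isotopic to $S'\cs U_g$, where
\[
S'=(\#^{n-1}F_0)\cs U_{e+\operatorname{genus}(F_0)} .
\]

The summand $U_g$ does not affect the group. So by (F1) we may replace the image of $\beta$ by an arc $\beta'$ for $S'$ that misses this summand. Thus $S_\beta\cs U_g$ is isotopic to $S'_{\beta'}\cs U_g$. Comparing groups gives $\pi S'_{\beta'}\cong\ZZ$, and the inductive hypothesis applies.
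\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
Let $F=F_0\cs U_g$. Put $S=(\#^nF_0)\cs U_{(n-1)g}$, so that $\#^nF=S\cs U_g$. Let $\beta$ be an arc for $S$ of type $(x,W_n,x)$.

For either kind of move, the added relation implies $[x^{W_n},x]=1$. So $\pi S_\beta\cong\ZZ$ by Lemma~\ref{lem:cascade}. By Lemma~\ref{lem:reuse}, the move on $\#^nF$ along $\beta$ has the same result as a move on an unknotted surface.

For finger moves this gives $\ucw(\#^nF)\le1$, by (F3). For stabilizations it gives $\ust(\#^nF)\le1$, because every stabilization of an unknotted surface is unknotted. Neither number is zero, since $\pi(\#^nF)$ is nonabelian.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Can one of the knots in Theorem~\ref{thm:gap}(a) be the unknot? This would answer Question 4 of \cite{JKRS}. Lemma~\ref{lem:lifts} cannot show it, since the unknot has only constant colorings.
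\item Can the links in Theorem~\ref{thm:gap}(b) be chosen with a bounded number of components?
\item Can a $2$-knot with $\ucw=1$ have arbitrarily many summands with nonabelian group? Can the surface in Theorem~\ref{thm:multiples} be a sphere?
\item If $\ucw(K_1\cs K_2)=1$, must one summand have simply connected double branched cover?
\end{enumerate}

\end{document}
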